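# Optimal periodic traversal in anonymous undirected graphs with two bits of memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study periodic exploration of an anonymous graph $G$ by an agent with constant memory, when the port numbers of $G$ may be chosen in advance. Czyzowicz et al. obtained period $3.5n$ on $n$-node graphs. They asked how the period depends on the memory, and how closely the best tour of a given graph can be approached.

We show that one fixed automaton with four states attains, on every graph, exactly the length $\tau(G)$ of a shortest closed walk through all nodes. No amount of memory does better. Any given tour can be converted in polynomial time into a port numbering whose period is at most its length, so every approximation algorithm for the graphic travelling salesman problem carries over. In these results the starting node is chosen together with the ports. When an adversary chooses it, a second four-state automaton achieves period at most $\frac75\tau(G)$.

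## 1 Introduction

An agent that inspects a network must return to every node again and again, and the time between inspections should be short. A small piece of software or a cheap robot cannot carry a map. We ask what this limitation costs when the network may be prepared beforehand, but only by ordering the edges at each node.

The network is a simple connected graph $G$ with $n\ge2$ unlabelled nodes. The edges at a node of degree $d$ carry distinct *port numbers* $1,\dots,d$. The agent is a Mealy automaton. If it enters such a node through port $i$ in state $s$, it leaves through port $i'$ in state $s'$, where $(s',i')=f(s,i,d)$. The same automaton serves all graphs, while the port numbering depends on $G$.

The sequence of configurations (node, state, entry port) is eventually periodic. Its repeating part must visit every node, and the length of that part is the *period*.

With arbitrary ports no finite automaton explores all graphs [1]. With well-chosen ports a linear period is possible, and Czyzowicz et al. [3] reached $3.5n$. They ended with two questions: to determine the trade-off between memory and period, and to find a tour that is as good as possible for the given graph.

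The natural benchmark is the length $\tau(G)$ of a shortest *tour*, that is, a closed walk visiting all nodes. This is the optimum of the graphic travelling salesman problem, and it lies between $n$ and $2n-2$. No agent, whatever its memory, has a period below $\tau(G)$.

### 1.1 Our results

We give an automaton $\mathcal A$ with four states that has period exactly $\tau(G)$ on every graph $G$, under a suitable port numbering (Theorem 1). Thus the trade-off ends at two bits, on each individual graph. The construction turns any tour into a port numbering in polynomial time without increasing its length. Finding a good numbering is therefore exactly as approximable as graphic TSP (Corollary 1).

The difficulty lies at nodes where the tour uses only some of the edges, each in both directions. There the agent must turn back at the right port, without knowing how many edges are in use. Earlier constructions detect this moment by trying an unused edge, at a cost of two moves. In ours, a neighbour announces it through the state in which the agent arrives. We rearrange the tour so that all these signals can be produced and disposed of without extra moves.

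Theorem 1 has a limitation. Its starting node is chosen with the numbering, whereas the agents of [3, 5, 6] may wake up anywhere. For an arbitrary starting node we do not obtain the exact optimum. We prove the bound $\frac75\tau(G)$, again with four states (Theorem 2).

### 1.2 Related work

Budach [1] and Rollik [9] proved that finite automata, alone or in finite teams, cannot explore all graphs. Logarithmic memory suffices by Reingold's theorem [8]. Cohen et al. [2] showed that constant memory suffices if the nodes carry labels of constant size.

Dobrev et al. [4] introduced the design of port numbers and obtained period $10n$ for an oblivious (one-state) agent following the right-hand rule. This was lowered to $4\frac13n$ in [3] and to $4n-2$ by Kosowski and Navarra [7]. A lower bound of about $2.8n$ for oblivious agents is proved in [3].

For constant memory, Ilcinkas [6] obtained $4n-2$, Gąsieniec et al. [5] obtained $3.75n$, and [3] obtained $3.5n$. All three traverse a spanning tree, and their bounds are stated in terms of $n$ alone. From this line of work we take the right-hand rule, saturated nodes, penalty edges and the use of a separate wake-up state.

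Describing a tour by an even subgraph together with doubled connecting edges is standard in the study of graphic TSP. Sebő and Vygen [10] gave a polynomial-time algorithm that finds a tour of length at most $\frac75\tau(G)$. We use their result only in Corollary 1.

## 2 Preliminaries

### 2.1 Notation and basic definitions

A set $S$ of edges is *even* if every node is incident to an even number of them. A component of $(V,S)$ that has edges is a *core*, and its nodes are *core nodes*. The remaining nodes are *outer* and form the set $U$. Let $c$ be the number of cores, and let $G/S$ be obtained by contracting each core. Put
$$\lambda(S)=|S|+2(|U|+c-1).$$
Thus $\lambda(S)=|S|+2|T|$ for every spanning tree $T$ of $G/S$.

Let $M$ be the set of edges with at least one outer end. An edge outside $S$ that joins two core nodes is a *link*. When a node is under discussion, $d$ denotes its degree in $G$. A *leaf* is a node of degree 1.

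### 2.2 Core–forest decomposition

**Lemma 1.** *From a tour of length $\ell$ one can compute in polynomial time an even set $S$ such that $\lambda(S)\le\ell$ and $M$ is a forest.*

*Proof.* Start with the edges that the tour crosses an odd number of times. Its other edges connect $G/S$ and are crossed at least twice, so $\lambda(S)\le\ell$.

Suppose $M$ contains a cycle with $u$ outer nodes and $b$ core nodes. No two of these core nodes are consecutive, so $b\le u$. Add the cycle to $S$. Then $|S|$ grows by $u+b$ and $|U|$ drops by $u$. The number $c$ grows only if $b=0$, and then by one. Hence $\lambda$ changes by at most $b-u\le0$ if $b>0$, and by $2-u<0$ if $b=0$. Since $|U|$ decreases, there are at most $n$ such steps. ∎

Fix such a set $S$. If $S\neq\emptyset$, every tree of $M$ contains a core node, and we root it at one. If $S=\emptyset$, then $G$ is a tree, and we root it at a leaf. The words *parent*, *child* and *depth* refer to $M$. An outer node is *inner* if it has a core descendant, and *pendant* otherwise.

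We next choose a spanning tree $T$ of $G/S$. A child joined to its parent by an edge of $T$ is a *son*. An inner node is *light* if exactly one of its sons is not pendant.

**Procedure Connect.**

1. Take the nodes in order of non-increasing depth. At each node, scan the edges to its children, leaving the light children until last.
2. Then scan the links.
3. Put each scanned edge into $T$ unless it closes a cycle in $G/S$.

**Lemma 2.** *The result is a spanning tree of $G/S$ with the following properties.*

1. *Every edge at a pendant node is in $T$.*
2. *Every inner node has a son that is not pendant.*
3. *If all sons of an inner node are light, then all its children are light.*

*Proof.* Every edge outside $S$ is scanned, so $T$ is a spanning tree. Edges at pendant nodes are bridges of $G$, which gives (1).

When an inner node $v$ is reached, no edge at $v$ has been scanned. So the first edge to a non-pendant child is accepted, which gives (2).

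If an edge $vw$ is rejected, then $v$ already has a son that was scanned before $w$. If that son is light, then so is $w$, by the scanning order. This gives (3). ∎

Edges of $S\cup T$ are *used*. An outer node is *saturated* if all its edges are used. An unsaturated outer node is inner, and it is of one of three kinds:

- a *top*, if its parent edge is unused;
- *thin*, if its parent edge is used and it has one son;
- *branching*, if its parent edge is used and it has at least two sons.

Thin nodes are light.

We need one local change of $T$. Let $w$ be a light child of $v$ that is not a son, and let $w'$ be the non-pendant son of $w$. We say that $v$ *adopts* $w$ if $ww'$ is replaced by $vw$ in $T$.

The node $w$ and its pendant subtrees were attached to the rest of $T$ by $ww'$ alone, so $T$ remains a spanning tree. Afterwards $w$ is unsaturated and has only pendant sons. The node $w'$ is a top, or a core node with an unused parent edge.

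We shall process nodes from the roots downwards. A node adopts only when it is processed, and an adopted node never adopts. Hence a node that is not adopted still has its original sons when its turn comes.

### 2.3 Schedules and layouts

Fix an Euler tour of each core. A *pass* of a core node is a pair of consecutive edges of that tour meeting at the node, an *in-edge* and an *out-edge*. Call one pass of each core node its *main pass*.

A *schedule* tells the agent which edge to take after arriving along a used edge. At an outer node it is a cyclic order of the edges of $T$. At a core node it follows the passes, with all edges of $T$ inserted, in some order, between the two edges of the main pass.

**Lemma 3.** *Any choice of schedules defines a tour of length $\lambda(S)$. It crosses each edge of $S$ once, and each edge of $T$ once in each direction.*

*Proof.* Begin with the Euler tours and a trivial walk at each outer node. Insert the edges of $T$ one at a time. Each splices two different closed walks into one, since $T$ is a spanning tree of $G/S$. ∎

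Our automata have a neutral state $N$, in which the edges of $S$ and the links are always crossed. Each edge to a son receives a *contract*, which specifies the permitted states going down (to the son) and going up.

Suppose the contract on the parent edge of $v$ is known. A *layout* of $v$ consists of its ports, its schedule and contracts for its sons, subject to one requirement. After any arrival in a permitted state, the agent leaves along the scheduled edge in a permitted state, and this state depends only on the edge of arrival.

If every node has a layout, an agent started in a permitted configuration follows the tour of Lemma 3 with period $\lambda(S)$. In all layouts below, the schedule follows the increasing cyclic order of the ports concerned. Ports that we do not mention go to unused edges.

## 3 Optimal periodic traversal

### 3.1 The automaton

The automaton $\mathcal A$ has states $N,W,H,C$, for neutral, wrap, hint and call. Its *default move* is the right-hand rule, with a signal on the last port:
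$$f(s,i,d)=\begin{cases}(W,d)&\text{if } i=d-1,\\ (N,1)&\text{if } i=d,\\ (N,i+1)&\text{otherwise.}\end{cases}$$
It makes the default move except in the following cases.

| Rule | State | Entry port $i$ | New state and exit port |
|---|---|---|---|
| R1 | $W$ | $i=d\ge2$ | $(N,d)$ |
| R2 | $W$ or $C$ | $i=2<d$ | $(H,1)$ |
| R3 | $W$ or $C$ | $3\le i<d$ | $(W,1)$ |
| R4 | $H$ or $C$ | $i=d\ge3$ | $(W,d-1)$ |
| R5 | $H$ | $i=d-1\ge3$ | $(W,d-3)$ |
| R6 | $H$ | $2\le i\le d-2$ | $(C,i+1)$ |
| R7 | $H$ | $i=d=2$ | $(N,2)$ |
| R8 | $C$ | $i=d=1$ | $(W,1)$ |

An arrival in state $N$ always gives the default move. So does an arrival in any state through port 1 of a node with $d\ge2$. We use both facts without further mention.

### 3.2 Construction of the port numbering

We classify the sons once, in the tree returned by Connect, working upwards. A son is *weak* if it is thin and its only son is not weak. A son that is neither weak nor a leaf is *strong*.

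Thus the strong sons are the core nodes, the saturated non-leaves, the branching nodes, and the thin nodes with a weak son. The son of a weak node is strong. Adopted sons form a class of their own.

There are six contracts.

| Contract | Down | Up | May be given to |
|---|---|---|---|
| Quiet | $N$ | $N$ | leaf, strong |
| Feed | $N$ | $W$ | strong |
| Offer | $N$, $W$ or $C$ | $H$ | weak |
| Absorb | $W$ or $C$ | $N$ | weak, strong |
| Absorb | $W$ | $N$ | leaf, adopted |
| Accept | $H$ | $N$ or $W$ | leaf, weak, strong |
| Convert | $C$ | $W$ | leaf, weak |

A parent will issue Accept only on its port 1, where both answers have the same effect.

Consider a set of edges of $T$ at a node $v$. Suppose each is a link, a Quiet parent edge, or an edge to a son that is not adopted. Call the set *balanced* if the number of weak sons in it is not exactly one.

**Lemma 4.**

1. *A balanced set can be placed on any interval of the right length inside $\{2,\dots,d-1\}$. An agent that takes the first of these ports in state $N$ then takes all of them in order, and arrives through the last in state $N$.*
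2. *Every nonempty set of non-adopted sons, other than a set of exactly two weak sons, contains a son whose removal leaves it balanced.*

*Proof.* For (1), put the weak sons last, and give Quiet to the other sons. Give Absorb to the last weak son and Offer to the remaining weak sons. Each Offer returns $H$ on a port between $2$ and $d-2$. By R6 the next weak son receives $C$, which both contracts permit.

For (2), remove the weak son if there is exactly one. Remove a son that is not weak if there are exactly two weak sons. Otherwise remove any son. ∎

The next three lemmas are proved in the Appendix. In each of them, the parent edge is unused, absent, or carries any contract that the table allows.

**Lemma 5.** *Every core node has a layout in which arrival through port $d$ in state $N$ is permitted.*

**Lemma 6.** *Every saturated outer node has a layout.*

**Lemma 7.** *Every unsaturated outer node has a layout, after at most one adoption. Adopted nodes need no adoption.*

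**Algorithm SetPorts.**

1. Compute $S$ from the given tour by Lemma 1.
2. Run Connect and classify the sons.
3. In order of non-decreasing depth, give each node a layout by Lemma 5, 6 or 7.

**Theorem 1.** *Given a connected graph $G$ and a tour of length $\ell$, one can compute in polynomial time a port numbering and a starting node for which $\mathcal A$ explores $G$ with period at most $\ell$. In particular, every connected graph has a port numbering on which the period of $\mathcal A$ is exactly $\tau(G)$.*

*The agent starts as if it had entered through port $d$ in state $N$. Any core node may be the starting node. If $G$ is a tree, the root is used.*

*Proof.* When SetPorts reaches a node, the status and contract of its parent edge are already fixed.

An adoption by $v$ changes the sons of $v$ and of one unprocessed child, which was not a son. It also frees the parent edge of one unprocessed grandchild. So it affects no existing layout, and it does not change the class of any other son still to be processed. Lemmas 5–7 therefore apply at every step.

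At the end all nodes have layouts and the initial configuration is permitted. By Lemma 3 the period is $\lambda(S)\le\ell$. Every step takes polynomial time. For $\ell=\tau(G)$ equality holds, since one period of the agent is a tour. ∎

### 3.3 Consequences

**Corollary 1.** *For every $\rho\ge1$, graphic TSP has a polynomial-time $\rho$-approximation if and only if minimising the period of $\mathcal A$ over port numberings and starting nodes has one. In particular, a period of at most $\frac75\tau(G)$ can be achieved in polynomial time.*

*Proof.* By Theorem 1 the two problems have the same optimum, and a tour yields a numbering that is no worse. Conversely, simulating $\mathcal A$ on a numbering yields a tour in polynomial time. The last claim follows from [10]. ∎

Some memory is necessary for Theorem 1. On a chain of $k$ copies of $K_{2,3}$ joined by bridges, an oblivious agent must cross all $7k-1$ edges twice [3]. This graph has a tour of length $8k-2$, so the loss is a factor of at least $7/4$.

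## 4 Periodic traversal from an arbitrary node

The automaton $\mathcal A$ cannot be released at an arbitrary node with one fixed initial move, because its layouts have no move in common. We now use layouts in which almost every node is left through port 1 in state $N$. The price is a limited number of penalty edges.

The automaton $\mathcal B$ has states $N,W,P,R$. In states $N$ and $W$ it makes the default move of Section 3.1, with two exceptions.

- **B1.** In state $W$, if $i\le d-2$, leave through port $d$ in state $W$.
- **B2.** In state $W$, if $i=d-1$, go back through port $i$ in state $N$.

The other two states serve for waking up. The first move is to leave through port 1 in state $P$.

- **B3.** In state $P$, if $i=d\ge2$, leave through port 1 in state $P$.
- **B4.** In state $P$, if $i=d-1$, leave through port 1 in state $N$.
- **B5.** In state $P$ otherwise, go back through port $i$ in state $R$.
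- **B6.** In state $R$, leave through port 1 in state $N$.

**Theorem 2.** *Given a connected graph $G$ and a tour of length $\ell$, one can compute in polynomial time a port numbering on which $\mathcal B$, started at any node, explores $G$ with period at most $\frac75\ell$. In particular, period at most $\frac75\tau(G)$ is always attainable.*

The proof is in the Appendix.

## 5 Further discussion

With a chosen starting node, two bits of memory give the optimal period on every graph, and zero bits do not. We do not know whether one bit suffices. We also do not know whether the factor $\frac75$ of Theorem 2 can be reduced to 1.

Our methods rely on passing signals in the state of the agent. They do not determine the worst-case period of oblivious agents.

## 6 Appendix

### 6.1 Proof of Lemma 5

Among the edges of $T$ at $v$ we single out at most one *high* edge, which gets port $d$, and at most one *low* edge, which gets port 1.

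- If the parent edge has Feed, it is high. If the other edges are not balanced, the edge to their only weak son is low, with Offer.
- Otherwise the parent edge is low if it is in $T$. If it is not, any edge of $T$ at $v$ is low, provided there is one. A son on this edge gets Offer if weak and Quiet otherwise. If the other edges are not balanced, the edge to their only weak son is high, with Absorb.

The remaining edges of $T$ at $v$ form a balanced set $B$. Give the main pass cyclically consecutive ports, omitting absent items, in one of these orders:

- with a high edge: in-edge, $B$, high edge (port $d$), low edge, out-edge;
- without one: in-edge (port $d$), low edge, $B$, out-edge.

In the second order $B$ is empty unless there is a low edge. So in both orders $B$ lies inside $\{2,\dots,d-1\}$, and Lemma 4 applies to it. The out-edge has a port smaller than $d$.

All moves outside $B$ are default moves. The high edge is left in state $W$ and brings the agent back in state $N$, as its contract requires. The low edge is left in state $N$, and any returning state is acceptable on it. The out-edge is left in state $N$.

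The leftover ports form an interval that does not contain $d$. Give each other pass two consecutive ports of this interval, in-edge first. These passes are made in state $N$. ∎

### 6.2 Proof of Lemma 6

A leaf meets Convert by R8, and its other contracts by the default move. If the root is a leaf, it gives Quiet to its son.

Let $d\ge2$. Choose a son $x$ such that the other sons are balanced, using Lemma 4(2). If $d=3$, choose $x$ arbitrarily. Put the other sons on ports $2,\dots,d-1$, as in Lemma 4(1).

If $d=3$, a single weak son may end up on port 2. Give it Offer. No exceptional rule applies to state $H$ on port 2 when $d=3$, so the next move is still the default one.

- For Feed, the parent gets port $d$. The son $x$ gets port 1, with Offer if weak and Quiet otherwise.
- For Quiet, Absorb and Accept, the parent gets port 1. The son $x$ gets port $d$, with Absorb.

The agent leaves through port $d$ in state $W$ and through port 1 in state $N$, which meets all the contracts. In the second case $x$ may also be an adopted son, provided the other sons are balanced or $d=3$. ∎

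### 6.3 Proof of Lemma 7

Let $v$ have $k<d$ edges in $T$. It will adopt only when all its sons are weak and it has a child that is not a son. Weak nodes are light, so Lemma 2(3) makes the adoption possible.

**Claim.** *Let $k\ge3$. Designate one edge of $T$ at $v$ as the* outlet*, to be left in state $W$ and to bring the agent back in state $N$. Suppose the other edges lead to non-adopted sons, not all of them leaves, except that one may be a Quiet parent edge. Suppose also that they are not exactly a weak son, a strong son and the parent edge. Then $v$ has a layout.*

Count only the sons other than the outlet. In cases (a)–(c) the outlet gets port 1 and the ports in use are $1,\dots,k$. Sons not mentioned get Quiet. Edges not mentioned come directly after the outlet.

(a) *There is no weak son.* Put a strong son on port $k$, with Feed.

(b) *There are at least two weak sons, or one weak son and a leaf.* Put a leaf on port $k$, or a weak son if there is no leaf, with Convert. Put the remaining weak sons, of which there is at least one, directly before it with Offer. Their ports are between $2$ and $d-2$, so by R6 the last son receives $C$.

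(c) *There is one weak son, no leaf, and at least two strong sons.* Put the weak son on port $k-2$ with Offer. Put a strong son on port $k-1$ with Absorb; it receives $C$ by R6. Put another strong son on port $k$ with Feed.

In these three cases the agent arrives through port $k$ in state $W$. Rule R3 sends it to the outlet in state $W$.

(d) *There is one weak son, no leaf, and at most one strong son.* By hypothesis $k=3$, so $d\ge4$. Put the outlet on port $d-3$, the weak son on port $d-1$ with Offer, and the third edge on port $d-2$ with Quiet. Rule R5 closes the cycle.

This proves the claim. We now go through the kinds of nodes. An adopted node is treated according to its number of sons. Its contract is Absorb and it has no weak sons, so it never adopts.

**No sons.** The node is adopted. Its parent edge gets port $d$, and R1 applies.

**Used parent edge and one son $x$.** Here $d\ge3$. Use the following table.

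| Contract of $v$ | Port of parent | Port of $x$ | Contract of $x$ | Rule | State sent up |
|---|---|---|---|---|---|
| Offer ($x$ strong) | $1$ | $2$ | Feed | R2 | $H$ |
| Feed ($x$ weak) | $d-1$ | $d$ | Offer | R4 | $W$ |
| Absorb | $2$ | $1$ | Accept | R2 | $N$ |
| Accept, Convert | $d$ | $d-1$ | Absorb | R4 | $W$ |

In each row the agent moves from the smaller port to the larger by the default move, and back by the stated rule.

If $v$ has Quiet, then $v$ is strong and $x$ is weak. Let $v$ adopt a child $w$. If $d=3$, then $v$ becomes saturated, and we use Section 6.2 with $w$ on port $d$. If $d\ge4$, we use case (d) of the claim with outlet $vw$. In both cases $w$ gets Absorb.

**Used parent edge and at least two sons.** Here $k\ge3$.

*Absorb.* If the sons are exactly two weak nodes, adopt a child $x$. Otherwise choose a son $x$ by Lemma 4(2). The other sons are now balanced.

If the adoption made $v$ saturated, use Section 6.2 with $x$ on port $d$. Otherwise put $x$ on port 1 with Absorb, the other sons on ports $2,\dots,k-1$, and the parent on port $k$. Rule R3 sends the agent from the parent to $x$ in state $W$. It returns to the parent in state $N$.

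*Feed.* Apply the claim with the parent edge as outlet. By Lemma 2(2), not all sons are leaves.

*Accept.* In cases (a)–(c), use the layout for Feed. The parent has port 1 there, so it may send $H$, and the answer is $W$.

In case (d) there are two sons, one weak and one strong. Put the weak son on port $d-3$ with Absorb, the strong son on port $d-2$ with Quiet, and the parent on port $d-1$. Rule R5 applies on entry, and the answer is $N$.

*Quiet.* Apply the claim with a son as outlet, giving that son Absorb. Suppose first that there are exactly three sons, among them a weak one and a strong one. Take the strong one if the third is weak, and the weak one otherwise. In all other cases take a leaf if there is one, and any son if not. The remaining sons are neither all leaves nor exactly one weak and one strong son.

**Tops.** Suppose $v$ has one son. If it is strong, put it on port $d$ with Feed, and R1 applies. If it is weak and $d=2$, put it on port 2 with Offer, and R7 applies. If it is weak and $d\ge3$, then $v$ has another child, and we let $v$ adopt one.

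We may now assume that $v$ has at least two sons. Let $x$ be the adopted son if there is one. Otherwise let $x$ be a leaf if possible, and any son if not.

If $k\ge3$, give Absorb to $x$ and apply the claim with outlet $vx$. If $k=2$, the other son $y$ is not a leaf, and there are two cases.

- If $y$ is strong, then $x$ is not adopted. Put $x$ on port 1 with Accept and $y$ on port 2 with Feed. Rule R2 closes the cycle.
- If $y$ is weak, put $x$ on port $d-1$ with Absorb and $y$ on port $d$ with Offer. Rule R4 closes the cycle.

All cases are covered. ∎

### 6.4 Proof of Theorem 2

Compute $S$ and $T$ as before, and process the nodes from the roots downwards. The contracts are now simpler.

- Quiet is as before.
- Feed permits $N$ or $W$ going down and requires $W$ going up.
- A leaf answers $N$ to both $N$ and $W$.
- An adopted node receives $W$ and answers $N$.

Sons get Quiet unless stated otherwise.

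**Core nodes.** If the parent edge has Feed, the main pass takes cyclically consecutive ports in this order: in-edge, other edges of $T$, parent edge (port $d$), out-edge (port 1). Otherwise the order is: in-edge (port $d$), edges of $T$, out-edge. The other passes take consecutive pairs of ports directly after the out-edge.

An unused parent edge gets port $d-1$, which is free. All moves are default moves.

**Outer nodes.** A thin node $v$ with Quiet first obtains a third edge. If some child that is not a son is light, $v$ adopts it. Otherwise $v$ chooses any child $w$ that is not a son, and declares $vw$ a *penalty edge*. The agent will cross this edge in state $W$ and be sent straight back in state $N$.

Let $k$ count the edges of $T$ at $v$, together with its own penalty edge if it has one. Leaves need only the default move.

If $k=1<d$, put the edge on port $d-1$, so that B2 applies. If $v$ is a top, give its son Feed and put its parent edge on port $d$. If $d\ge3$, put an edge to a child that is not a son on port 1, and call $v$ *exceptional*.

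If $k\ge2$, put an *outlet* on port $d$ and the other $k-1$ edges on ports $1,\dots,k-1$. The outlet is the first available of:

1. the parent edge, if it has Feed;
2. the newly obtained third edge;
3. an edge to a leaf son;
4. an edge to any son, which then gets Feed.

If $k=d$, the default moves send $W$ along the outlet. If $k<d$, port $k-1$ must bring in $W$, so that B1 does the same. For an adopted node we put the parent edge on port $k-1$. For any other node we put there a non-leaf original son other than the outlet, with Feed. Such a son exists by Lemma 2(2) and the choice of the outlet.

If $v$ is a top with $k\ge2$, its parent edge gets the free port $d-1$.

The child $w$ on a penalty edge is not light. So it is a core node or a top with at least two sons. In both cases the edge has port $d-1$ at $w$, and B2 sends the agent back as required. With $p$ penalty edges we obtain a periodic tour of length $\lambda(S)+2p$.

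**Counting penalty edges.** Let $v$ own a penalty edge $vw$. By Lemma 2(3) the son of $v$ is not light, so that son owns no penalty edge. The parent edge of $v$ and the edge to its son are therefore two edges of $T$ that are counted for no other owner. Hence $|T|\ge2p$.

In the tree returned by Connect, descend from $w$ through non-pendant sons until a core node is reached. Since $w$ is not a son, different penalty edges lead to different core nodes. Hence $|S|\ge p$.

Thus $\lambda(S)=|S|+2|T|\ge5p$, and the tour has length at most $\frac75\lambda(S)\le\frac75\ell$.

**Waking up.** At every node that is not exceptional, port 1 is on a used edge, and leaving through it in state $N$ is a move of the tour. It suffices to show that the agent makes such a move, or follows the tour without leaving state $P$.

Port 1 of an exceptional node leads to a child with an unused parent edge. The agent arrives there through port $d-1$ if the child is a core node or a top with at least two sons. It arrives through port $d$ if the child is a top with one son.

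The only used edge of an exceptional node has port $d\ge2$ at its other end. So a move through port 1 of a non-exceptional node never enters an exceptional node.

It follows that, in state $P$, the agent descends through finitely many exceptional nodes and never meets one afterwards. Moreover, B4 is applied only at a non-exceptional node, and B5 returns only to a non-exceptional node. In both cases the agent joins the tour.

It remains to consider an agent that applies B3 forever. It then runs around a cycle of used edges, leaving each node through port 1 and entering the next through port $d\ge2$. Edges of $T$ are bridges of $S\cup T$, so this cycle lies in $S$.

At each node of the cycle, ports $d$ and 1 form the main pass, with no edge of $T$ inserted. These passes close up, so the cycle is the whole Euler tour of its core, and no edge of $T$ meets it. Hence it is a Hamiltonian cycle of $G$, and the agent follows it with period $n\le\ell$. ∎
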